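\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sm}{\mathrm{Sim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\incl}{\mathrm{incl}}
\newcommand{\co}{\colon}

\title[Type $F_\infty$ for groups of local similarities]{A short proof of type $F_\infty$ for some groups of local similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 57M07, 54E45}

\begin{document}

\begin{abstract}
A finite similarity structure on a compact ultrametric space determines a group of local similarities, called an FSS group. Thompson's group $V$ is one example. Farley and Hughes proved that an FSS group has type $F_\infty$ if the structure is rich in simple contractions and has finitely many equivalence classes of balls.

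We give a short proof of their theorem in its full generality. A single induction, whose inductive step consists of two homotopies supplied by the carrier lemma, shows directly that the sub-level complexes of the similarity complex are highly connected. The proof needs no descending links, nerves, Morse theory, or Stein complex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Hughes}, Hughes associated a group $\Gamma(\sm)$ to every finite similarity structure $\sm$ on a compact ultrametric space $X$. The structure prescribes finitely many similarities between any two balls, and the group consists of the homeomorphisms of $X$ that can be pieced together from them. These \emph{FSS groups} include Thompson's group $V$ and the Nekrashevych--R\"over groups $V_d(H)$, where $H$ is a group of permutations of $d$ letters.

A group has \emph{type $F_n$} if it has a classifying complex with finite $n$-skeleton, and \emph{type $F_\infty$} if it has one with finitely many cells in each dimension. Brown \cite{Brown} showed that $V$ has type $F_\infty$, and Farley and Hughes extended his result as follows \cite[Theorem 1.1]{FH}.

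\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that a finite similarity structure $\sm$ on a compact ultrametric space $X$ is rich in simple contractions, and that the balls of $X$ fall into finitely many $\sm$-equivalence classes. Then $\Gamma(\sm)$ has type $F_\infty$.
\end{theorem}

Our purpose is to prove this more simply; see Theorem~\ref{thm:main-body}.

The original proof filters a contractible complex $K$, the order complex of a directed set, by sub-level complexes $K_{\leq N}$. Its main task is to bound the connectivity of the descending links. Each link is replaced by the nerve of a cover, that nerve is covered again by stars, and a second nerve theorem drives an induction on connectivity. Brown's criterion for filtered complexes then applies. The later frameworks of Thumann \cite{Thumann}, Farley and Hughes \cite{FH2}, and Farley \cite{FarleyExp} also proceed through descending links. The shortest route that we can assemble from the literature has four steps:
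\begin{enumerate}
\item replace $K$ by a cubical complex in the manner of Stein \cite{Stein}, and prove that this complex is still contractible (see \cite{FH2,FarleyCAT});
\item identify its descending links with flag complexes of disjoint contractions;
\item prove the connectivity theorem of Belk and Forrest for grounded flag complexes (see \cite{BF} and \cite[Theorem 6.2]{BM});
\item pass from links to sub-level complexes by Morse theory \cite{BB}.
\end{enumerate}
Zaremsky \cite{Zaremsky} gives a concise account of the modern approach for Thompson's group $F$.

We replace all four steps by one argument inside $K_{\leq N}$, which runs as follows. For a vertex $v$ of any height, let $L(v)$ be the part of $K_{\leq N}$ lying below $v$. Fix $n$ and take $N$ large. We show by induction on the height of $v$ that $L(v)$ is $n$-connected. If $v$ belongs to $K_{\leq N}$, then $L(v)$ is a cone. If not, we fix a large family $G$ of disjoint contractions of $v$, and choose for each vertex of $L(v)$ one contraction of $v$ lying above it. A simplex of dimension at most $n$ involves at most $n+1$ of these choices, so some member of $G$ avoids them all. This lets us push the $n$-skeleton first under members of $G$, and then to a point. Both pushes come from the carrier lemma, which is just the extension of a map one cell at a time. Apart from basic homotopy theory, the only outside result needed is the standard criterion for type $F_n$ (Theorem~\ref{thm:criterion}).

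Several ingredients are borrowed. The complex $K$, its directedness, and the description of orbits and stabilizers are due to Farley and Hughes \cite{FH}, following Brown \cite{Brown}; we reprove what we use. The family $G$ plays the part of the \emph{ground} of Belk and Forrest. The idea of a disjoint family that cannot be blocked by a few sets appears earlier in work of Aharoni and Haxell \cite{AH}, and Weis \cite[Section 3]{Weis} uses the same kind of count to build chain contractions of flag complexes cell by cell. What we have not seen elsewhere is the induction on the complexes $L(v)$, together with the pair of carriers that makes it work.

Sections~\ref{sec:groups} and \ref{sec:complex} set up the groups and the complex. The new argument is in Section~\ref{sec:connectivity}, and Section~\ref{sec:action} deduces the Main Theorem.

\section{Finite similarity structures and their groups}\label{sec:groups}

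\subsection*{Review of the definitions}

Let $(X,\rho)$ be a non-empty compact ultrametric space, so that $\rho(x,y)\leq\max\{\rho(x,z),\rho(z,y)\}$ for all $x,y,z\in X$. By a \emph{ball} we mean a closed ball of positive radius.

\begin{remark}\label{rem:balls}
Every point of a ball is a center of it. Hence balls are open, two balls that meet are nested, and the balls of a given radius $r$ form a finite partition of $X$. Balls of larger radius are unions of members of this partition, so each ball lies in only finitely many others. If a ball $B$ has more than one point, then its maximal proper sub-balls are the classes of the equivalence relation $\rho(x,y)<\operatorname{diam}B$ on $B$. There are finitely many of them, and at least two. Thus the sub-balls of any ball $B$ form a locally finite tree with root $B$.
\end{remark}

A \emph{similarity} is a map that multiplies all distances by one positive constant.

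\begin{definition}[\cite{Hughes}]
A \emph{finite similarity structure} $\sm$ on $X$ consists of a finite, possibly empty, set $\sm(B,B')$ of surjective similarities $B\to B'$ for each ordered pair of balls. These maps must include the identity of every ball, and must be closed under inverses, compositions, and restrictions to sub-balls. Balls $B$ and $B'$ are \emph{$\sm$-equivalent} if $\sm(B,B')\neq\emptyset$.
\end{definition}

\begin{definition}
Let $U\subseteq X$ be open. An injection $f\co U\to X$ is \emph{locally determined by $\sm$} if $U$ is a union of balls $D$ such that $f(D)$ is a ball and $f|D\in\sm(D,f(D))$. The \emph{FSS group} $\Gamma=\Gamma(\sm)$ consists of the bijections $X\to X$ with this property.
\end{definition}

Maps locally determined by $\sm$ are open embeddings. By the axioms, they are closed under inverses, compositions, and restrictions to open sets.

\subsection*{The Nekrashevych--R\"over examples}

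\begin{example}\label{ex:vdh}
Let $X$ be the space of infinite words in the letters $a_1,\dots,a_d$, where $d\geq2$, with its usual ultrametric. Its balls are the sets $wX$, where $w$ is a finite word. Let a group $H$ of permutations of the letters act on $X$ letter by letter, and let $\sm(wX,w'X)$ consist of the maps $wx\mapsto w'h(x)$ with $h\in H$. The resulting FSS group is $V_d(H)$. For $d=2$ and trivial $H$ it is $V$.
\end{example}

\section{The similarity complex and its forests}\label{sec:complex}

In this section $\sm$ is an arbitrary finite similarity structure on $X$. We describe the complex of \cite{FH}, expressing its partial order as containment of forests.

\begin{definition}
Consider pairs $(f,B)$ in which $B$ is a ball and $f\co B\to X$ is locally determined by $\sm$. Identify $(f,B)$ with $(f',B')$ when $f=f'h$ for some $h\in\sm(B,B')$. We call an equivalence class $[f,B]$ a \emph{marked ball}, and $f(B)$ its \emph{image}. The \emph{descendants} of $[f,B]$ are the marked balls $[f|D,D]$, where $D\subseteq B$ is a ball (possibly $B$ itself). Its \emph{children} are those for which $D$ is a maximal proper sub-ball of $B$.
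\end{definition}

These notions do not depend on the representative, because each $h\in\sm(B,B')$ induces an isomorphism between the trees of sub-balls, and its restrictions belong to $\sm$.

\begin{definition}
A \emph{pseudo-vertex} is a finite non-empty set $v$ of marked balls with pairwise disjoint images. Its \emph{height} $\Vert v\Vert$ is its cardinality. It is a \emph{vertex} if the images cover $X$. For a vertex $u$, let $Z(u)$ be the set of all descendants of members of $u$. For vertices $u$ and $v$, write $u\leq v$ if $v\subseteq Z(u)$.
\end{definition}

When $u=\{[\id_X,X]\}$, the set $Z(u)$ is the \emph{zipper} of \cite{Hughes}.

\begin{remark}\label{rem:forest}
Let $u=\{[f_i,B_i]\}_{i=1}^k$ be a vertex. Distinct pairs $(i,D)$, with $D$ a sub-ball of $B_i$, give marked balls $[f_i|D,D]$ with distinct images. So if each member of $Z(u)$ is joined to its children, the result is a forest: it is a copy of the disjoint union of the trees of sub-balls of $B_1,\dots,B_k$, and its set of roots is $u$. In particular:
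\begin{enumerate}
\item distinct members of $Z(u)$ have no common child;
\item if the images of two members of $Z(u)$ meet, then one is a descendant of the other.
\end{enumerate}
A descendant of a descendant is a descendant, so $u\leq v$ if and only if $Z(v)\subseteq Z(u)$. Since $Z(u)$ determines $u$, the relation $\leq$ is a partial order.
\end{remark}

\begin{definition}
The \emph{similarity complex} $K$ is the simplicial complex whose simplices are the finite non-empty chains of vertices. The \emph{sub-level complex} $K_{\leq N}$ is the full subcomplex on the vertices of height at most $N$.
\end{definition}

\begin{definition}
A \emph{cap} of a pseudo-vertex $v$ is a marked ball that has children, all of which belong to $v$. Two caps are \emph{disjoint} if they have no common child. If $S$ is a set of pairwise disjoint caps of $v$, then $v/S$ is obtained from $v$ by deleting the children of the members of $S$ and inserting the members of $S$.
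\end{definition}

A cap has at least two children, and their images partition its image. So if $v$ is a vertex and $S\neq\emptyset$, then $v/S$ is a vertex of smaller height.

\begin{lemma}\label{lem:caps}
Let $u$ and $v$ be vertices.
\begin{enumerate}
\item If $u<v$, then $Z(u)$ contains a cap of $v$.
\item If $S$ is a set of pairwise disjoint caps of $v$, then $u\leq v/S$ if and only if $u\leq v$ and $S\subseteq Z(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $b\in v$ of greatest depth in the forest $Z(u)$. If $b$ were a root, we would have $v\subseteq u$, and then $v=u$ because the images of the members of $v$ cover $X$. So $b$ is a child of some $c\in Z(u)$. Let $b'$ be any child of $c$. Its image meets the image of some $b''\in v$, so one of $b'$, $b''$ is a descendant of the other. By the choice of $b$, the marked ball $b''$ is not a proper descendant of $b'$. If $b'$ were a proper descendant of $b''$, then $b$ would be one too, which is impossible since $b,b''\in v$. Hence $b'=b''\in v$, and $c$ is a cap of $v$.

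(2) This follows from the inclusions $v/S\subseteq v\cup S\subseteq Z(v/S)$.
\end{proof}

\begin{remark}\label{rem:steps}
By the lemma, $u<v$ implies $u\leq v/\{c\}$ for some cap $c$ of $v$. Induction on $\Vert v\Vert$ then shows that $v$ is reached from $u$ in at most $\Vert v\Vert-\Vert u\Vert$ steps, each replacing one marked ball by its children. These steps are the \emph{simple expansions} of \cite{FH}, so our order agrees with the one defined there. The \emph{simple contractions} of a pseudo-vertex $v$ in the sense of \cite{FH} are exactly the pseudo-vertices $v/\{c\}$.
\end{remark}

\begin{lemma}\label{lem:directed}
Every finite set of vertices has an upper bound.
\end{lemma}

\begin{proof}
For $r>0$, let $p_r$ be the vertex consisting of the marked balls $[\incl_B,B]$, where $B$ is a ball of radius $r$ and $\incl_B\co B\to X$ is the inclusion. It is enough to show that each vertex $u=\{[f_i,B_i]\}_{i=1}^k$ satisfies $u\leq p_r$ for all small $r$. By compactness, $B_i$ is a finite union of balls $D$ with $f_i|D\in\sm(D,f_i(D))$. For such $D$ we have
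\[
[\incl_{f_i(D)},f_i(D)]=[f_i|D,D]\in Z(u).
\]
The finitely many balls $f_i(D)$ cover $X$. When $r$ is smaller than all of their radii, each ball of radius $r$ lies in one of them, and so $p_r\subseteq Z(u)$.
\end{proof}

\section{Connectivity of the sub-level complexes}\label{sec:connectivity}

We keep the notation of Section~\ref{sec:complex} and bring in the assumptions of the Main Theorem. The aim is to prove that $K_{\leq N}$ is $n$-connected once $N$ is large (Corollary~\ref{cor:connectivity}).

\begin{definition}[\cite{FH}]\label{def:rich}
The structure $\sm$ is \emph{rich in simple contractions} if, for some $C_0>0$, every pseudo-vertex of height at least $C_0$ has a simple contraction; that is, it has a cap.
\end{definition}

\begin{hypothesis}\label{hyp}
The structure $\sm$ is rich in simple contractions, with constant $C_0$, and there are finitely many $\sm$-equivalence classes of balls.
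\end{hypothesis}

Equivalent balls have equally many maximal proper sub-balls. Under Hypothesis~\ref{hyp} we can therefore fix an integer $C_1\geq1$ such that no marked ball has more than $C_1$ children.

Fix an integer $n\geq0$. A space is \emph{$n$-connected} if it is non-empty and every map into it from a sphere of dimension at most $n$ is null-homotopic.

\begin{definition}
Let $M$ be a simplicial complex of dimension at most $n$, and let $Y$ be a space. A \emph{carrier} assigns an $n$-connected subspace $Y_\tau\subseteq Y$ to each simplex $\tau$ of $M$, so that $Y_{\tau'}\subseteq Y_\tau$ whenever $\tau'$ is a face of $\tau$. It \emph{carries} a map $f\co M\to Y$ if $f(\tau)\subseteq Y_\tau$ for all $\tau$.
\end{definition}

The following lemma is classical; see Bj\"orner \cite[Lemma 10.1]{Bjorner}.

\begin{lemma}[Carrier Lemma]\label{lem:carrier}
Every carrier carries some map, and any two maps that it carries are homotopic.
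\end{lemma}

\begin{proof}
Build the map, respectively the homotopy, by induction on skeleta, sending the cell $\tau$, respectively $\tau\times[0,1]$, into $Y_\tau$. The boundary of this cell is empty or a sphere of dimension at most $n$, and it has already been sent into $Y_\tau$. So the extension exists.
\end{proof}

We come to the heart of the proof. Fix an integer
\[
N\geq C_0+(n+1)C_1^2 .
\]
For a vertex $v$ of $K$, of any height, let $L(v)$ be the full subcomplex of $K_{\leq N}$ on those of its vertices $u$ that satisfy $u\leq v$.

\begin{theorem}\label{thm:connectivity}
Under Hypothesis~\ref{hyp}, the complex $L(v)$ is $n$-connected for every vertex $v$.
\end{theorem}

\begin{proof}
We use induction on $\Vert v\Vert$. If $\Vert v\Vert\leq N$, then $L(v)$ is a cone with apex $v$. Assume that $\Vert v\Vert>N$.

For a non-empty set $S$ of pairwise disjoint caps of $v$, write $L_S=L(v/S)$. This complex is $n$-connected by the inductive hypothesis. By Lemma~\ref{lem:caps}(2), it is the full subcomplex of $L(v)$ on the vertices $u$ with $S\subseteq Z(u)$. In particular, enlarging $S$ can only shrink $L_S$.

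We make two choices. First, choose a set $G$ of $(n+1)C_1+1$ pairwise disjoint caps of $v$. They can be picked one at a time: as long as at most $(n+1)C_1$ have been picked, the members of $v$ that are not among their children form a pseudo-vertex of height at least $C_0$, which has a cap. Second, each vertex $u$ of $L(v)$ satisfies $u<v$, so by Lemma~\ref{lem:caps}(1) we can choose a cap $c(u)$ of $v$ lying in $Z(u)$.

Let $M$ be the barycentric subdivision of the $n$-skeleton of $L(v)$. A simplex of $M$ is a chain $\tau=(\sigma_0\subset\dots\subset\sigma_k)$ of simplices of that skeleton. Regarding each $\sigma_i$ as a set of vertices, put
\begin{align*}
S_\tau&=\{c(u)\mid u\in\sigma_0\},\\
G_\tau&=\{g\in G\mid \text{$g$ is disjoint from $c(u)$ for every $u\in\sigma_k$}\}.
\end{align*}
If $u\in\sigma_0$, then $\min\sigma_i\leq u$, and so $c(u)\in Z(u)\subseteq Z(\min\sigma_i)$. Thus
\begin{equation}\label{eq:min}
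S_\tau\subseteq Z(\min\sigma_i)\qquad\text{for } 0\leq i\leq k.
\end{equation}
The two sets have the following properties.
\begin{enumerate}
\item[(a)] \emph{Both are non-empty.} This is clear for $S_\tau$. The caps $c(u)$ with $u\in\sigma_k$ have at most $(n+1)C_1$ children in all, and each of these is a child of at most one member of $G$. So some member of $G$ lies in $G_\tau$.
\item[(b)] \emph{The members of $S_\tau\cup G_\tau$ are pairwise disjoint.} For two distinct members of $S_\tau$, use \eqref{eq:min} and Remark~\ref{rem:forest}(1). The other cases hold by the definitions of $G$ and $G_\tau$, since $\sigma_0\subseteq\sigma_k$.
\item[(c)] \emph{If $\tau'$ is a face of $\tau$, then $S_{\tau'}\supseteq S_\tau$ and $G_{\tau'}\supseteq G_\tau$.} Indeed, passing to a subchain can only enlarge the first term and shrink the last.
\end{enumerate}
Consequently
\[
\tau\mapsto L_{S_\tau},\qquad \tau\mapsto L_{G_\tau},\qquad \tau\mapsto L_{S_\tau\cup G_\tau}=L_{S_\tau}\cap L_{G_\tau}
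\]
are three carriers from $M$ to $L(v)$. By Lemma~\ref{lem:carrier}, the third carries some map $\psi$. The first two then carry $\psi$ as well.

Let $\phi\co M\to L(v)$ be the simplicial map that sends the barycenter of $\sigma$ to $\min\sigma$. Both $\tau$ and $\phi(\tau)$ lie in the simplex $\sigma_k$, so $\phi$ is homotopic to the inclusion along straight lines. By \eqref{eq:min}, the first carrier carries $\phi$. The second carries the constant map to any point of the non-empty complex $L_G$, because $L_G\subseteq L_{G_\tau}$. Lemma~\ref{lem:carrier} now gives
\[
\phi\simeq\psi\simeq\text{constant}.
\]
So $L(v)$ is non-empty, and the inclusion of its $n$-skeleton is null-homotopic. By cellular approximation, $L(v)$ is $n$-connected.
\end{proof}

\begin{corollary}\label{cor:connectivity}
Under Hypothesis~\ref{hyp}, the complex $K_{\leq N}$ is $n$-connected whenever $N\geq C_0+(n+1)C_1^2$.
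\end{corollary}

\begin{proof}
The complex contains the vertex $\{[\id_X,X]\}$. A map from a sphere into $K_{\leq N}$ has its image in a finite subcomplex, and hence, by Lemma~\ref{lem:directed}, in some $L(v)$. Apply Theorem~\ref{thm:connectivity}.
\end{proof}

\begin{remark}
Our threshold for $N$ is quadratic in $C_1$, whereas the estimate for descending links in \cite{FH} is linear in $C_1$. The Main Theorem needs only that some threshold exists.
\end{remark}

\section{The zipper action on the sub-level complexes}\label{sec:action}

It remains to let $\Gamma=\Gamma(\sm)$ act. The \emph{zipper action} on marked balls is given by $\gamma[f,B]=[\gamma f,B]$. It takes vertices to vertices, preserves height, and satisfies $\gamma Z(u)=Z(\gamma u)$. Hence it preserves the order, and $\Gamma$ acts simplicially on each $K_{\leq N}$. Since simplices are chains, an element that preserves a simplex fixes it pointwise.

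\begin{lemma}\label{lem:stabilizers}
Every vertex, and hence every simplex, has a finite stabilizer.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ fixes the vertex $\{[f_i,B_i]\}_{i=1}^k$. Then there are a permutation $\pi$ of $\{1,\dots,k\}$ and maps $h_i\in\sm(B_i,B_{\pi(i)})$ with $\gamma f_i=f_{\pi(i)}h_i$ for all $i$. There are finitely many possibilities for $\pi,h_1,\dots,h_k$. They determine $\gamma$, because the sets $f_i(B_i)$ cover $X$.
\end{proof}

\begin{lemma}\label{lem:orbits}
If there are finitely many $\sm$-equivalence classes of balls, then each $K_{\leq N}$ has finitely many orbits of simplices.
\end{lemma}

\begin{proof}
Let $\mathcal R$ consist of one ball from each class. Every vertex of $K_{\leq N}$ can be written as $\{[f_i,B_i]\}_{i=1}^k$ with $k\leq N$ and all $B_i\in\mathcal R$, and there are finitely many such lists $(B_1,\dots,B_k)$. If $\{[f'_i,B_i]\}_{i=1}^k$ is a second vertex with the same list, then the maps $f'_if_i^{-1}\co f_i(B_i)\to f'_i(B_i)$ combine to an element of $\Gamma$ taking the first vertex to the second. So there are finitely many orbits of vertices.

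By Remark~\ref{rem:steps}, only finitely many vertices of $K_{\leq N}$ lie above a given vertex $u$. Thus $u$ is the least vertex of only finitely many simplices of $K_{\leq N}$, and the lemma follows.
\end{proof}

We use the following standard criterion; see Geoghegan \cite[Theorem 7.3.1 and Proposition 7.2.2]{Geoghegan}.

\begin{theorem}\label{thm:criterion}
Let $n\geq1$. Suppose that a group acts simplicially on an $(n-1)$-connected simplicial complex with finitely many orbits of simplices, and that the stabilizer of each simplex is finite and fixes it pointwise. Then the group has type $F_n$. A group that has type $F_n$ for every $n$ has type $F_\infty$.
\end{theorem}

Theorem~\ref{thm:main} is trivial for empty $X$. For non-empty $X$ it reads as follows.

\begin{theorem}[Main Theorem]\label{thm:main-body}
Under Hypothesis~\ref{hyp}, the group $\Gamma$ has type $F_\infty$.
\end{theorem}

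\begin{proof}
Given $n\geq1$, choose $N\geq C_0+(n+1)C_1^2$. By Corollary~\ref{cor:connectivity} and Lemmas~\ref{lem:stabilizers} and \ref{lem:orbits}, Theorem~\ref{thm:criterion} applies to the action of $\Gamma$ on $K_{\leq N}$. So $\Gamma$ has type $F_n$ for every $n$, and therefore type $F_\infty$.
\end{proof}

As in \cite{FH}, the theorem covers the Nekrashevych--R\"over examples.

\begin{corollary}
Each group $V_d(H)$ of Example~\ref{ex:vdh} has type $F_\infty$.
\end{corollary}

\begin{proof}
Every ball is $\sm$-equivalent to $X$. Any $d$ marked balls $[f_1,X],\dots,[f_d,X]$ with disjoint images are the children of $[f,X]$, where $f(a_ix)=f_i(x)$. So Hypothesis~\ref{hyp} holds with $C_0=d$.
\end{proof}

\end{document}
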